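\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Mot}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Counting functions and relative motives]
{Counting functions and the relative motives of definable sets
over pseudo-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nicaise, which attaches a virtual
constructible Chow motive to each ring formula over a base variety $S$ in
characteristic zero. We show that, over pseudo-finite fields, the indicator
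function of a definable set is a rational combination of the functions that
count points in the fibers of quasi-finite morphisms. Its motive is the same
combination of the motives of their sources. This is well defined because of
a single identity between motives of quotient varieties, which we verify over
the residue fields of $S$. The argument also reproves the absolute case, due
to Denef and Loeser.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero. By work of Gillet and Soul\'e
\cite{GS}, every $k$-variety $X$ has a class $\chi_c(X)$ in the Grothendieck
ring of Chow motives; see also \cite{GN,Bi}. Denef and Loeser \cite{DL1,DL2}
extended this invariant, with rational coefficients, to ring formulas
interpreted in pseudo-finite fields. Nicaise \cite[\S 8]{Ni} did the same over
an arbitrary $k$-variety $S$. His main theorem asserts that there is exactly
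one ring morphism
$$\chi_{(c)}:K_0(PFF_S)\rightarrow K_0^{mot}(Var_S)\otimes\Q$$
which agrees with $\chi_c$ on quantifier-free formulas and satisfies a natural
condition for Galois covers. The purpose of this note is to give a simpler
proof of that result, which we state in full as Theorem \ref{main}.

Nicaise's proof starts from a calculus of Galois stratifications and a
quantifier elimination theorem. It continues with the blow-up sequence for
relative motives, and with relative, equivariant forms of the extension
criterion of \cite{GN} and of the quotient theorem of \cite{BN}. These lead to
a character decomposition with Frobenius reciprocity. Finally, one checks that
the motive of a Galois stratification is compatible with inflation,
refinement, products and definable bijections. The later treatments that we
know of also go through Galois stratifications and characters. Halupczok
\cite{Hk} treats other pro-cyclic Galois groups over a base field. Forey,
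Loeser and Wyss \cite[\S 2]{FLW} use the six operations to get a relative
version with values in \'etale motives, and refer to \cite{DL1} for the
invariance under definable bijections.

An example explains our approach. Let $Z=\mathbb{G}_m$ map to $\A^1$ by
squaring, and let $n_Z(a)$ be the number of rational points of $Z$ over $a$.
The indicator function of the set of non-zero squares is $\frac12 n_Z$, so
this set should have the motive $\frac12\chi_c(Z)$. We show that the indicator
function of every definable set $A$ has such an expression, and we put
$$\chi_{(c)}([A])=\sum_i c_i\,\chi_c(Z_i)\qquad\mbox{whenever}\qquad
\one_A=\sum_i c_i\,n_{Z_i}.$$
This rule is visibly additive and multiplicative. It respects definable
bijections, because the same varieties $Z_i$ serve for the graph of a
bijection and for its source. What has to be proved is that a linear relation
between the functions $n_{Z_i}$ also holds between the classes $\chi_c(Z_i)$.
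This can be tested at each point of $S$, so that no geometry of relative
motives is needed. Over a field, it comes down to Brauer relations, that is,
linear relations between permutation characters.

\vspace{8pt}

The note is organized as follows. Section \ref{counting} shows that definable
sets have the required form. Section \ref{field} proves that Brauer relations
hold for motives over a field. Section \ref{base} passes from fields to the
base $S$, and Section \ref{final} contains the main theorem.

Apart from basic algebraic geometry, we use four results, all over a field:
equivariant resolution of singularities, the existence of $\chi_c$, the
functoriality of Gersten complexes, and the existence of enough pseudo-finite
fields. Each is stated where it is needed. We assume neither the theorem of
Denef and Loeser, nor quantifier elimination, nor the quotient theorem, nor any
result of \cite{Ni}. On the other hand, we do not construct Nicaise's functor
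to complexes of constructible motives, which the main theorem does not
involve.

Several ingredients have earlier sources. Trading a definable set for a
rational combination of varieties goes back to Kiefe's work over finite fields
\cite{Ki}, and Hales \cite{Ha} describes the Denef--Loeser motive in these
terms. Proposition \ref{project} is a form of the elimination step of Fried and
Sacerdote \cite{FS,FJ}. As in \cite[\S 4]{Ni}, we split off the field of
constants, and the twist that follows is the classical field crossing
argument. Lemma \ref{criterion} and its proof are adapted from
\cite[Theorem 1]{GS}. Formula (\ref{quotient}), which we derive from it, is a
case of the theorem of del Ba\~no Rollin and Navarro Aznar \cite{BN}, and we
apply it in the manner of Kani and Rosen \cite{KR}. Lemma \ref{points} has
analogues for varieties \cite[1.1.8]{CL} and for \'etale motives
\cite[2.1.1]{LW}. The uniqueness argument is that of \cite{DL2}.

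\vspace{8pt}

Varieties are reduced, separated and of finite type, and subvarieties are
locally closed. Fibers and fiber products carry their reduced structure. For
an abelian group $B$, we write $B_\Q$ for $B\otimes\Q$.

\section{Counting functions}\label{counting}
\subsection{Pseudo-finite points}
An extension $F$ of $k$ is pseudo-finite if its absolute Galois group is
isomorphic to $\widehat{\Z}$ and every geometrically irreducible $F$-variety
has a rational point. If such a variety has positive dimension, it has
infinitely many, since we can remove the points already found. We always
denote by $\sigma$ a topological generator of $\mathrm{Gal}(\overline F/F)$.

For a $k$-variety $X$, let $X\pf$ be the disjoint union of the sets $X(F)$,
for all pseudo-finite extensions $F$ of $k$. A morphism $X'\to X$ induces a
map $(X')\pf\to X\pf$. Thus images and fibers are formed for each $F$
separately.

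A Galois cover $Y/X$ with group $G$ is a finite \'etale morphism of normal
integral varieties such that $G=\mathrm{Aut}(Y/X)$ and $X=Y/G$. If
$y\in Y(\overline F)$ lies over $a\in X(F)$, then $\sigma y=gy$ for a unique
$g\in G$. The group $\langle g\rangle$ is the decomposition group of $y$.
Replacing $y$ by $hy$ conjugates $g$ by $h$. For a cyclic subgroup $C$ of $G$,
we put
$$D(Y/X,C)=\{a\in X\pf\mid \mbox{some $y$ over $a$ has decomposition group
$C$}\}.$$
These sets partition $X\pf$, when $C$ is taken up to conjugacy.

None of them is empty. Indeed, for any finite cyclic extension $L/K$ in
characteristic zero, there is a pseudo-finite extension $F$ of $K$ that is
linearly disjoint from $L$ \cite[23.1.1]{FJ}. For $L=k(Y)$ and $K=L^C$, the
inclusion $k(X)\subset F$ is a point of $D(Y/X,C)$.

\subsection{Counting functions and counting sets}
\begin{definition}
For a quasi-finite morphism of $k$-varieties $Z\to X$ and a point $a\in X(F)$,
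let $n_{Z/X}(a)$ be the number of points of $Z(F)$ over $a$. A counting
function on $X$ is a $\Q$-linear combination of the functions
$n_{Z/X}:X\pf\to\Q$. A counting set is a subset $A$ of $X\pf$ whose indicator
function $\one_A$ is a counting function.
\end{definition}

We write $n_Z$ if $X$ is understood. The counting functions form a
$\Q$-algebra $\mathcal{C}(X)$, since $n_Zn_{Z'}=n_{Z\times_XZ'}$. They can be
restricted to subvarieties. Summation over the fibers of a quasi-finite
morphism $X'\to X$ maps $\mathcal{C}(X')$ to $\mathcal{C}(X)$, since it sends
$n_{Z/X'}$ to $n_{Z/X}$; extension by zero from a subvariety is a special
case. A counting function $f$ takes finitely many values, so the indicator
function of $\{f\neq0\}$ is a polynomial in $f$. Consequently,
\emph{counting sets are stable under Boolean operations, and under images by
quasi-finite morphisms}.

Let $Y/X$ be a Galois cover with group $G$. For a subgroup $H$, let $\rho_H$
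be the character of the permutation module $\Q[G/H]$. If $y$ lies over
$a\in X(F)$ and $\sigma y=gy$, then the point $Hhy$ of $Y/H$ is rational iff
$Hhg=Hh$. Hence
\begin{equation}\label{character}
n_{Y/H}(a)=\rho_H(g).
\end{equation}

\begin{lemma}\label{generic}
(a) For a Galois cover $Y/X$, the functions $n_{Y/H}$ span the same
$\Q$-vector space as the indicator functions of the sets $D(Y/X,C)$.

(b) Let $Z_1,\ldots,Z_r$ be quasi-finite over a non-empty variety $X$. There
are a smooth integral affine open $U\subset X$ and a Galois cover $Y/U$ such
that each $Z_i\times_XU$ is a disjoint union of quotients $Y/H$.
\end{lemma}
\begin{proof}
(a) This is Artin's induction theorem. By (\ref{character}), the function
$n_{Y/H}$ is constant on $D(Y/X,C)$, and its value there is non-zero iff $C$
is conjugate to a subgroup of $H$. Let $H$ and $C$ run through the cyclic
subgroups up to conjugacy, by increasing order. The matrix of these values is
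triangular with non-zero diagonal, so it is invertible.

(b) In characteristic zero, all $Z_i$ are finite and \'etale over a small
enough $U$. Take a Galois cover that dominates all their components.
\end{proof}

In particular, over a suitable non-empty open $U$, any given counting set is a
finite disjoint union of sets $D(Y/U,C)$.

\subsection{Projections}
\begin{prop}\label{project}
Let $\pi:X'\to X$ be a morphism of $k$-varieties, and let $A\subset(X')\pf$ be
a counting set.

(a) The image $\pi(A)$ is a counting set.

(b) If $A\to X\pf$ has finite fibers, then $\one_A=\sum_ic_in_{Z_i/X'}$ with
$c_i\in\Q$ and with all $Z_i$ quasi-finite over $X$.
\end{prop}
\begin{proof}
Both statements can be proved piece by piece on a finite partition of $A$ into
counting sets. By Noetherian induction, we may therefore replace $X'$ by a
non-empty open subvariety. We may also replace $X$ by any subvariety
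containing $\pi(X')$. Using Lemma \ref{generic}, we reduce to the case where
$\pi$ is a dominant morphism of smooth integral affine varieties, and
$A=D(Y/X',C)$ for a Galois cover $Y/X'$ with group $G$.

Let $P$ be the normalization of $X$ in the algebraic closure of $k(X)$ in
$k(Y)$. The group $G$ acts on $P$ over $X$, and there is an equivariant
morphism $Y\to P$ whose generic fiber is geometrically integral. After
replacing $X$ by a smaller affine open, and $X'$, $Y$, $P$ by its inverse
images, we may assume that $P\to X$ is finite and \'etale, and that all fibers
of $Y\to P$ are geometrically integral of one dimension $e$
\cite[9.2.6 and 9.7.7]{EGA}. Put $X''=P/G$. Then $P/X''$ is a Galois cover
whose group is a quotient of $G$. Let $\overline C$ be the image of $C$ in
this group, and put $B=D(P/X'',\overline C)$. The morphism $X'\to X''$ maps
$A$ into $B$.

\emph{We claim that $A\to B$ is onto, and has infinite fibers if $e>0$.} Let
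$b$ be an $F$-valued point in $B$, and choose $z\in P(\overline F)$ over $b$
with decomposition group $\overline C$. A generator of a quotient of a finite
cyclic group lifts to a generator, so $\sigma z=gz$ for some generator $g$ of
$C$. Consider the affine $F$-variety $Y_b$. Since $g$ has finite order and is
defined over $F$, we get a continuous semilinear action of
$\mathrm{Gal}(\overline F/F)\cong\widehat\Z$ on $Y_b\otimes_F\overline F$ by
letting $\sigma$ act as $g^{-1}\sigma$. This action preserves the component
$Y_z$. By Galois descent, $Y_z$ comes from a geometrically integral
$F$-variety of dimension $e$, whose rational points are the
$y\in Y_z(\overline F)$ with $\sigma y=gy$. As $F$ is pseudo-finite, such a $y$
exists, and there are infinitely many if $e>0$. Their images in $X'$ are
points of $A$ over $b$. This proves the claim.

Now $\pi(A)$ is the image of the counting set $B$ under the finite morphism
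$X''\to X$, which gives (a). Under the hypothesis of (b), the claim forces
$e=0$. Then $\pi$ is quasi-finite, and any expression for $\one_A$ will do.
\end{proof}

\subsection{Definable sets over a base}\label{definable}
Let $S$ be a $k$-variety. If $S$ is affine, a ring formula over $S$ is a first
order formula in the language of rings with coefficients in $\mathcal{O}(S)$.
In general, it is given by such a formula on each piece of a finite partition
of $S$ into affine subvarieties. A formula in $m\geq0$ free variables cuts out
a subset of $(\A^m_S)\pf$, and such subsets are called definable.

The group $K_0(PFF_S)$ has a generator $[A]$ for each definable set $A$, also
written $[\varphi]$ if $\varphi$ defines $A$. The relations say that $[A]$ is
additive on disjoint unions, and that $[A]=[B]$ if some definable set is the
graph of a bijection $A\to B$ over $S\pf$. Multiplication is induced by the
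fiber product over $S\pf$. This is the ring of \cite[\S 2.2]{Ni}. (There it is
defined by gluing when $S$ is not affine. Both definitions give the product of
the rings attached to the pieces of an affine partition.)

Let $Y/X$ be a Galois cover of affine $S$-varieties, and embed $X$ in some
$\A^m_S$. Then $D(Y/X,C)$ is defined by a formula $\varphi_{Y/X,C}$, which
says that a point lifts to a rational point of $Y/C$, but not to one of $Y/C'$
for any $C'\subsetneq C$. Its class does not depend on the embedding.

\begin{cor}\label{elimination}
Every definable set is a counting set. The classes $[\varphi_{Y/X,C}]$
generate the group $K_0(PFF_S)$.
\end{cor}
\begin{proof}
An equation defines a closed subvariety $Z$, with indicator function $n_Z$.
Counting sets are stable under Boolean operations, and under projections by
Proposition \ref{project}(a). This proves the first assertion. The second
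follows from Lemma \ref{generic} by Noetherian induction.
\end{proof}

\section{Brauer relations for motives over a field}\label{field}
\subsection{Chow motives and Gersten complexes}
Let $\Mot(k)$ be the category of effective Chow motives over $k$ with rational
coefficients. We take the functor $V\mapsto M(V)$ to be covariant, so that
$$\Hom(M(T),M(V))=CH_{\dim T}(T\times V)_\Q$$
for smooth projective $T$ and $V$, with $T$ irreducible. The contravariant
convention of \cite{Ni} gives the opposite category, which has the same
Grothendieck ring. There is a unique ring morphism
$\chi_c:K_0(Var_k)\to K_0(\Mot(k))$ with $\chi_c(V)=[M(V)]$ for $V$ smooth and
projective \cite[Theorem 4]{GS}.

The rational Gersten complex $R(X)$ of a variety $X$ is a chain complex with
terms
$$R_q(X)=\bigoplus_{x\in X}K_q(k(x))_\Q\qquad(q\geq0),$$
where $x$ runs through all points of the scheme $X$. We need the following
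standard properties; see \cite[\S\S 1.1--1.2]{GS}.
\begin{itemize}
\item For $U$ open in $X$, the projection $R(X)\to R(U)$ is a chain map.
\item The complex $R(X)$ is covariant for proper morphisms. On the summand at
$x$, the push-forward is the norm if the residue field extension is finite,
and zero otherwise.
\item On smooth projective varieties, $V\mapsto H_q(R(V))$ extends to an
additive functor $\Phi_q$ on $\Mot(k)$. The functor $\Phi_0$ is the total
rational Chow group.
\end{itemize}
In particular, for $T$ irreducible, $\Hom(M(T),N)$ is a direct summand of
$\Phi_0(M(T)\otimes N)$, naturally in $N$.

Let $\mathcal{P}$ be the category obtained from smooth projective
$k$-varieties and their morphisms by formally adding $\Q$-linear combinations
of morphisms, finite direct sums, and images of projectors. The functors $M$
and $R(T\times\,\cdot\,)$ extend to $\mathcal{P}$. For a complex $Q$ in
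$\mathcal{P}$, we denote by $R(T\times Q)$ the resulting total complex.

\begin{lemma}\label{criterion}
Let $Q$ be a bounded chain complex in $\mathcal{P}$, in degrees $\geq0$.
Suppose that $R(T\times Q)$ is acyclic for every irreducible smooth projective
$T$. Then $\sum_p(-1)^p[M(Q_p)]=0$ in $K_0(\Mot(k))$.
\end{lemma}
\begin{proof}
We show by induction on $p$ that $M(Q)$ is the direct sum of a complex $N$
that vanishes in degrees $<p$, and of two-term complexes
$L\stackrel{\sim}{\to}L$. For large $p$ we get $N=0$, and the lemma follows.

The case $p=0$ is trivial. Assume that we have such a decomposition for $p$.
The spectral sequence of the double complex has
$$E^2_{i,q}=H_i\big(\Phi_q(M(T)\otimes M(Q))\big)
=H_i\big(\Phi_q(M(T)\otimes N)\big),$$
and converges to zero. These terms vanish for $i<p$ and for $q<0$, so no
differential enters or leaves the position $(p,0)$. Hence $E^2_{p,0}=0$, and
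$$\Hom(M(T),N_{p+1})\to\Hom(M(T),N_p)$$
is onto for every $T$. Since $N_p$ is a summand of a finite sum of motives
$M(T)$, the differential $N_{p+1}\to N_p$ has a section. So we can split off a
two-term complex $N_p\stackrel{\sim}{\to}N_p$ from $N$, and what remains
vanishes in degrees $\leq p$.
\end{proof}

\subsection{Quotients of a Galois cover}
A good compactification of a smooth variety $U$ is a smooth projective variety
$V$ containing $U$ as the complement of a strict normal crossing divisor. Let
$V_i$ be the irreducible components of this divisor, and put
$V_I=\bigcap_{i\in I}V_i$, with $V_\emptyset=V$. We denote by $\check C(V)$
the alternating \v{C}ech complex in $\mathcal{P}$, with terms
$\check C_p(V)=\bigoplus_{|I|=p}V_I$. By inclusion-exclusion,
\begin{equation}\label{euler}
\chi_c(U)=\sum_p(-1)^p[M(\check C_p(V))].
\end{equation}
Moreover, projection from the term $V_\emptyset$ gives a quasi-isomorphism
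\begin{equation}\label{cech}
R(T\times\check C(V))\to R(T\times U).
\end{equation}
Indeed, for fixed $q$, a point $x$ of $T\times V$ contributes the augmented
chain complex of the simplex on $\{i\mid x\in T\times V_i\}$, with
coefficients in $K_q(k(x))_\Q$. This complex is acyclic unless
$x\in T\times U$.

Let $W$ be a good compactification of $U'$, and let $f:V\to W$ be a morphism
with $f^{-1}(U')=U$. Choose indices $\phi(i)$ with
$f(V_i)\subset W_{\phi(i)}$. We get the usual refinement map
$\check C(V)\to\check C(W)$: it is $\pm f:V_I\to W_{\phi(I)}$ if $\phi$ is
injective on $I$, and zero on $V_I$ otherwise. Under (\ref{cech}), it
corresponds to the push-forward along $T\times U\to T\times U'$. For an
automorphism, $\phi$ is unique, so a group acting on $(V,U)$ acts on
$\check C(V)$.

\begin{prop}[Brauer relations]\label{brauer}
Let $Y/X$ be a Galois cover of smooth affine $k$-varieties, with group $G$. If
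$\sum_Hc_H\rho_H=0$ with $c_H\in\Q$, then $\sum_Hc_H\chi_c(Y/H)=0$ in
$K_0(\Mot(k))_\Q$.
\end{prop}
\begin{proof}
We use resolution of singularities in the following form
\cite[3.4.1, 3.35 and 3.36]{Ko}. If a finite group acts on a projective
variety and preserves a smooth dense open $U$, then there is an equivariant
modification, an isomorphism over $U$, which is a good compactification of
$U$.

Choose a good compactification $W_H$ of $Y/H$ for every subgroup $H$. The map
$y\mapsto(Hgy)_{H,g}$ is an immersion of $Y$ into
$\prod_H\prod_{g\in G}W_H$. It is equivariant if $G$ permutes the factors by
right translation. Resolving the closure of its image, we get a good
compactification $V$ of $Y$ with $G$-action, such that each $Y\to Y/H$ extends
to a morphism $V\to W_H$. The inverse image of $Y/H$ is $Y$, because $Y$ is
dense in $V$ and proper over $Y/H$.

Denote by $(\,\cdot\,)^H$ the image of the averaging projector of $H$, and
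consider the composite
$$\check C(V)^H\to\check C(V)\to\check C(W_H).$$
Under (\ref{cech}), it corresponds to the push-forward
$$R(T\times Y)^H\to R(T\times Y/H).$$
This map is an isomorphism. Indeed, $H$ acts transitively on the points $y$
over a given point $x$ of $T\times Y/H$, the extension $k(y)/k(x)$ is Galois,
and its group $\Gamma$ is the stabilizer of $y$. So over $x$, the map is
$[H:\Gamma]$ times the norm $K_q(k(y))_\Q^\Gamma\to K_q(k(x))_\Q$. The norm is
bijective, since both of its composites with the map induced by
$k(x)\subset k(y)$ are multiplication by $|\Gamma|$.

Thus Lemma \ref{criterion} applies to the cone of
$\check C(V)^H\to\check C(W_H)$. Together with (\ref{euler}), it yields
\begin{equation}\label{quotient}
\chi_c(Y/H)=\sum_p(-1)^p[N_p^H],\qquad N_p=M(\check C_p(V)).
\end{equation}
The motives with $G$-action $N_p$ do not depend on $H$. The additive functor
$E\mapsto(E\otimes N_p)^G$ on finite-dimensional $\Q[G]$-modules sends
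$\Q[G/H]$ to $N_p^H$. After clearing denominators, our hypothesis says that
two direct sums of modules $\Q[G/H]$ have the same character, so that they are
isomorphic. Therefore $\sum_Hc_H[N_p^H]=0$ for every $p$.
\end{proof}

\begin{cor}\label{relations}
Let $Z_1,\ldots,Z_r$ be quasi-finite over a $k$-variety $X$. If
$\sum_ic_in_{Z_i}=0$ with $c_i\in\Q$, then $\sum_ic_i\chi_c(Z_i)=0$ in
$K_0(\Mot(k))_\Q$.
\end{cor}
\begin{proof}
By additivity of $\chi_c$, Noetherian induction and Lemma \ref{generic}(b), we
may assume that $X$ is smooth and affine, and that $Z_i=Y/H_i$ for a Galois
cover $Y/X$. The value $\rho_H(g)$ depends only on the conjugacy class of
$\langle g\rangle$, and no set $D(Y/X,C)$ is empty. So (\ref{character}) gives
$\sum_ic_i\rho_{H_i}=0$, and Proposition \ref{brauer} applies.
\end{proof}

\section{Constructible motives, point by point}\label{base}
Let $S$ be any $k$-variety. Call a subvariety $T$ of $S$ a stratum if it is
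smooth, irreducible and quasi-projective. The category $\Mot(T)$ is built like
$\Mot(k)$, from smooth projective $T$-varieties and the rational Chow groups of
their fiber products over $T$ \cite[\S 1]{DM}. Nicaise's category $CMot_S$ is
the direct limit of the categories $\prod_{T\in\mathcal{S}}\Mot(T)$, over the
finite partitions $\mathcal{S}$ of $S$ into strata. Any object or isomorphism
in the limit exists at a finite stage, so that
$$K_0(CMot_S)=\varinjlim_{\mathcal{S}}\prod_{T\in\mathcal{S}}K_0(\Mot(T)).$$

Let $s$ be a point of $S$, not necessarily closed. In all sufficiently fine
partitions, $s$ is the generic point of a stratum. Passing to the generic
fiber defines a ring morphism
$$K_0(CMot_S)\to K_0(\Mot(k(s))):\alpha\mapsto\alpha_s.$$
If $V$ is smooth and projective over a stratum $T$, then the class $[M(V/T)]$,
extended by zero, has the value $[M(V_s)]$ at every point $s$ of $S$.

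\begin{lemma}\label{points}
An element $\alpha$ of $K_0(CMot_S)$, or of $K_0(CMot_S)_\Q$, is zero if
$\alpha_s=0$ for all $s\in S$.
\end{lemma}
\begin{proof}
Choose an open stratum $T$ on which $\alpha$ is represented, with generic
point $\eta$. Every smooth projective $k(\eta)$-variety extends to a smooth
projective variety over a non-empty open $U\subset T$. Cycles and rational
equivalences spread out as well, so $CH^*(V_\eta)=\varinjlim_UCH^*(V_U)$ for
every smooth $T$-variety $V$. Hence the objects and morphisms of
$\Mot(k(\eta))$, and the equalities between morphisms, all extend over some
$U$. It follows that
$$K_0(\Mot(k(\eta)))=\varinjlim_UK_0(\Mot(U)),$$
and the same holds after tensoring with $\Q$. So $\alpha$ vanishes on some
$U$. It vanishes on $S\setminus U$ by Noetherian induction.
\end{proof}

\begin{lemma}\label{chi}
There is a unique ring morphism $\chi_c:K_0(Var_S)\to K_0(CMot_S)$ that sends
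$[V]$ to $[M(V/T)]$ whenever $V$ is smooth and projective over a stratum $T$.
It satisfies $\chi_c(Z)_s=\chi_c(Z_s)$ for all $S$-varieties $Z$ and all
$s\in S$.
\end{lemma}
\begin{proof}
These classes $[V]$ generate the group $K_0(Var_S)$. Indeed, over the generic
point of an open stratum, resolution of singularities expresses any class
through smooth projective varieties. Such an identity uses finitely many
isomorphisms and scissor relations, so it holds over a non-empty open subset,
and we conclude by Noetherian induction.

For $\beta=\sum_jm_j[V_j]$, with $V_j$ smooth and projective over $T_j$, put
$\chi_c(\beta)=\sum_jm_j[M(V_j/T_j)]$. Its value at $s$ is $\chi_c(\beta_s)$.
By Lemma \ref{points}, it depends only on $\beta$, and $\chi_c$ is a ring
morphism.
\end{proof}

This is the characterization of $\chi_c$ given in \cite{Ni}. Its image is
denoted by $K_0^{mot}(Var_S)$. Since $\Q$ is flat over $\Z$, the ring
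$K_0^{mot}(Var_S)_\Q$ is a subring of $K_0(CMot_S)_\Q$.

\begin{prop}\label{integral}
For every $S$-variety $X$, there is a unique $\Q$-linear map
$$\textstyle\int:\mathcal{C}(X)\to K_0^{mot}(Var_S)_\Q$$
such that $\int n_{Z/X}=\chi_c(Z)$ for all $Z$ quasi-finite over $X$.
\end{prop}
\begin{proof}
A relation $\sum_ic_in_{Z_i/X}=0$ induces the same relation between the fibers
$(Z_i)_s$ over the $k(s)$-variety $X_s$, for every $s\in S$. By Corollary
\ref{relations} over the field $k(s)$, and by Lemma \ref{chi}, the element
$\sum_ic_i\chi_c(Z_i)$ vanishes at $s$. By Lemma \ref{points}, it is zero.
\end{proof}

\section{The motive of a ring formula}\label{final}
For a counting set $A$ in an $S$-variety, we put $\mu(A)=\int\one_A$. The next
lemma is the covering relation of \cite{Ha}. It accounts both for definable
bijections and for property (ii) below.

\begin{lemma}\label{cover}
Let $\pi:X'\to X$ be a morphism of $S$-varieties, let $A\subset(X')\pf$ be a
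counting set, and let $d\geq1$ be an integer. If all fibers of $A\to\pi(A)$
have $d$ elements, then $\mu(A)=d\,\mu(\pi(A))$.
\end{lemma}
\begin{proof}
Write $\one_A=\sum_ic_in_{Z_i/X'}$ as in Proposition \ref{project}(b). Summing
over the fibers of $\pi$ gives $d\,\one_{\pi(A)}=\sum_ic_in_{Z_i/X}$. Both
functions have the integral $\sum_ic_i\chi_c(Z_i)$.
\end{proof}

\begin{theorem}[Nicaise]\label{main}
Let $S$ be a variety over a field $k$ of characteristic zero. There is exactly
one ring morphism
$$\chi_{(c)}:K_0(PFF_S)\to K_0^{mot}(Var_S)\otimes\Q$$
such that:

(i) if a quantifier-free formula $\varphi$ defines the constructible set $X$
over $S$, then $\chi_{(c)}([\varphi])=\chi_c(X)$;

(ii) if $Y/X$ is a Galois cover of a normal irreducible affine $S$-variety
$X$, with group $G$, and $C\subset G$ is a cyclic subgroup with normalizer
$N_G(C)$, then
$$\chi_{(c)}([\varphi_{Y/X,C}])=\frac{|C|}{|N_G(C)|}\,
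\chi_{(c)}([\varphi_{Y/(Y/C),C}]).$$
\end{theorem}
\begin{proof}
\textit{1. Uniqueness.} By Corollary \ref{elimination}, it is enough to
determine the images of the classes $[\varphi_{Y/X,C}]$. We use induction on
$|C|$. By (ii), we may assume that $G=C$. The sets $D(Y/X,C')$ with
$C'\subset C$ then partition $X\pf$, so by (i) their images add up to
$\chi_c(X)$. The terms with $C'\neq C$ are known by induction, and this
determines the remaining one.

\textit{2. Existence.} By Corollary \ref{elimination}, $\mu(A)$ is defined for
every definable set $A$. It is additive because $\int$ is linear. If $\Gamma$
is the graph of a definable bijection $A\to B$, then Lemma \ref{cover},
applied to both projections, gives $\mu(A)=\mu(\Gamma)=\mu(B)$. So
$\chi_{(c)}([A])=\mu(A)$ defines a morphism of groups.

If $\one_A=\sum_ic_in_{Z_i}$ and $\one_B=\sum_jc'_jn_{Z'_j}$, then the fiber
product of $A$ and $B$ has the indicator function
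$\sum_{i,j}c_ic'_jn_{Z_i\times_SZ'_j}$. Hence $\chi_{(c)}$ is multiplicative.
A constructible set is a finite disjoint union of subvarieties $Z_i$, and its
indicator function is $\sum_in_{Z_i}$. This proves (i), and in particular
$\chi_{(c)}(1)=1$.

Finally, the morphism $Y/C\to X$ maps $D(Y/(Y/C),C)$ onto $D(Y/X,C)$. The
fiber over an $F$-valued point $a$ consists of the $C$-orbits of those
$y\in Y(\overline F)$ over $a$ whose decomposition group equals $C$. The group
$N_G(C)$ acts simply transitively on these points $y$. So each fiber has
$|N_G(C)|/|C|$ elements, and (ii) follows from Lemma \ref{cover}.
\end{proof}

\begin{cor}[Specialization]
For every ring formula $\varphi$ over $S$, the class $\chi_{(c)}([\varphi])$
is the only element of $K_0(CMot_S)_\Q$ whose value at each point $s$ is the
Denef--Loeser motive of the induced formula over $k(s)$.
\end{cor}
\begin{proof}
An identity $\one_A=\sum_ic_in_{Z_i}$ restricts to the fibers over $s$. By
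Lemma \ref{chi}, the value at $s$ is therefore given by the morphism of
Theorem \ref{main} for the base $\mathrm{Spec}\,k(s)$. By uniqueness, this is
the morphism of \cite[Theorem 2.1]{DL2}. Now apply Lemma \ref{points}.
\end{proof}

\end{document}
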